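\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hX}{\hat{X}}
\newcommand{\eps}{\varepsilon}

\title{Cubature approximation of BSDEs: a short proof of the error expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the error expansion of Chassagneux and Garcia Trillos for the cubature approximation of Markovian backward stochastic differential equations (BSDEs). The exact solution, corrected by the expected error term, is inserted into the scheme, and one stability estimate concludes. For a Lipschitz terminal condition under the UFG condition, all the derivative bounds that this requires are deduced from the linear Kusuoka--Stroock estimates by Taylor's formula. We also correct the admissible range of the grid parameter for cubature formulas of order three.
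\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and an $r$-dimensional Brownian motion $W$. For $(t,x)\in[0,T]\times\R^d$, consider the system
\begin{align*}
X^{t,x}_s&=x+\int_t^s b(v,X^{t,x}_v)\,\ud v+\int_t^s\sigma(v,X^{t,x}_v)\,\ud W_v,\\
Y^{t,x}_s&=g(X^{t,x}_T)+\int_s^T f(v,X^{t,x}_v,Y^{t,x}_v,Z^{t,x}_v)\,\ud v-\int_s^T Z^{t,x}_v\cdot\ud W_v,
\end{align*}
with $Y$ real valued. The quantity to be computed is the decoupling field $u(t,x)=Y^{t,x}_t$.

The standard time discretization is that of Bouchard and Touzi \cite{BT} and Zhang \cite{Zh}. Crisan and Manolarakis \cite{CM} evaluated its conditional expectations by the cubature method of Lyons and Victoir \cite{LV}. Error expansions, on which Richardson--Romberg extrapolation rests, were obtained by Talay and Tubaro \cite{TT} for $f=0$ and by Gobet and Labart \cite{GL} for the time discretization of BSDEs. Chassagneux and Garcia Trillos \cite[Theorem 1.4]{CG} proved an expansion for the full cubature scheme, allowing a degenerate diffusion and a Lipschitz terminal condition. Among later works, Xu and Zhao \cite{XZ} expand the error of an Euler scheme by means of the Adomian decomposition, and Tanaka \cite{Ta} proves first order convergence of finite state schemes for smooth solutions by consistency and stability.

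The proof in \cite{CG} starts from known convergence rates for both components of the scheme and linearizes the error recursion. It then compares the products of the linearized operators with a Feynman--Kac semigroup, and finally replaces a singular Riemann sum by an integral. In the Lipschitz case it uses the semilinear derivative bounds of Crisan and Delarue \cite{CD}, and it adapts the Malliavin integration by parts to the Feynman--Kac semigroup.

The proof below needs none of these steps. It rests on two observations.
\begin{enumerate}
\item If $\Psi$ is the expected error coefficient, then $u-\Psi/n$ solves the scheme up to residuals whose sum is $O(n^{-2})$. Stability in the supremum norm gives the expansion at once. Correcting the exact solution in this way is a classical device of numerical analysis, see Strang \cite{St} and Hairer and Lubich \cite{HL}.
\item Let $L$ be the space-time generator of $X$. By Taylor's formula for the semigroup, the derivatives of $\psi$ of weight less than $2k$ are controlled by $\psi,L\psi,\dots,L^k\psi$, with a small constant in front of the last term. This one inequality bounds the derivatives of both $u$ and $\Psi$. It is in the spirit of the semigroup approach to Schauder estimates \cite{Lu}. The bounds for $u$ that it recovers are due to Crisan and Delarue \cite{CD}.
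\end{enumerate}
Beyond basic stochastic calculus, we use two published results, both of which \cite{CG} also uses: the smoothness of $u$ for smooth data, and the linear Kusuoka--Stroock estimates. They are stated in Section \ref{sec:inputs}.

\subsection{Main assumptions}

Let $\bar b$ be the Stratonovich drift of $X$, and set
\[
V_0=\partial_t+\bar b\cdot\nabla_x,\qquad V_j=\sigma_{\cdot j}\cdot\nabla_x\quad(1\le j\le r),\qquad L=V_0+\frac12\sum_{j=1}^rV_j^2 .
\]
Write $V\psi=(V_1\psi,\dots,V_r\psi)$, and $F[u]=F(t,x,u,Vu)$ for a function $F$ of $(t,x,y,z)$. The equation associated with the BSDE is
\begin{equation}\label{eq:pde}
Lu+f[u]=0,\qquad u(T,\cdot)=g .
\end{equation}
The field $V_0$ has \emph{weight} $2$, the fields $V_1,\dots,V_r$ have weight $1$, and weights add in products and Lie brackets. By a \emph{bracket} we mean one of $V_1,\dots,V_r$ or an iterated Lie bracket of at least two of $V_0,\dots,V_r$. No bracket contains $\partial_t$. A function is in $C_b^k$ if it and its derivatives up to order $k$ are bounded and continuous.

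We fix $M\ge9$ and work under one of the two assumptions of \cite{CG}.

\begin{Assumption}\label{H0}
The functions $\bar b,\sigma,f,g$ belong to $C_b^{M+1}$.
\end{Assumption}

\begin{Assumption}\label{H1}
The function $g$ is Lipschitz and $f\in C_b^M$. For some integer $\alpha\ge1$, $\bar b\in C_b^{M+\alpha+1}$, $\sigma\in C_b^{M+\alpha+2}$, and $V_0,\dots,V_r$ satisfy the UFG condition of order $\alpha$ of \cite[Definition 1.1]{CD}.
\end{Assumption}

The UFG condition requires the brackets of weight $\alpha+1$ and $\alpha+2$ to be linear combinations of those of weight at most $\alpha$, with coefficients of a prescribed regularity, here at least $C_b^M$. When $b$ and $\sigma$ depend on time, it is understood for the above vector fields on $\R^{1+d}$.

\subsection{Forward scheme}

Let $\Q$ be a symmetric cubature formula of order $m\ge3$. Thus $\Q$ is a finitely supported probability on continuous paths $\omega:[0,1]\to\R^r$ of bounded variation starting at $0$. It is invariant under $\omega\mapsto-\omega$, and it gives the iterated integrals of weight at most $m$ the same means as their Brownian Stratonovich counterparts. For $\gamma\ge1$, put
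\[
t_i=T\bigl[1-(1-i/n)^\gamma\bigr],\qquad h_i=t_{i+1}-t_i .
\]
Let $\hX_i^x(\omega)$ be the value at $t_{i+1}$ of the solution of $\ud\hX=\bar b\,\ud s+\sigma\,\ud\hat\omega$ started from $x$ at $t_i$, where $\hat\omega(s)=h_i^{1/2}\omega((s-t_i)/h_i)$. Define
\[
Q_i\psi(x)=\EQ\bigl[\psi(\hX_i^x)\bigr],\qquad \cZ_i\psi(x)=h_i^{-1/2}\,\EQ\bigl[\omega(1)\,\psi(\hX_i^x)\bigr].
\]

\subsection{Backward scheme}

The approximation of $u(t_i,\cdot)$ is given by $\hu_n=g$ and
\begin{equation}\label{eq:scheme}
\hu_i(x)=Q_i\hu_{i+1}(x)+h_if\bigl(t_i,x,\hu_i(x),\cZ_i\hu_{i+1}(x)\bigr).
\end{equation}
This implicit equation has a solution because $f$ is bounded and continuous. The solution is unique as soon as $h_i|\partial_yf|_\infty<1$.

\subsection{Main result}

\begin{Theorem}[Error expansion]\label{thm:main}
Let Assumption \ref{H0} hold with $\gamma=1$, or Assumption \ref{H1} with $\gamma>4$. Let $\Psi$ be the function of Definition \ref{def:psi}. There is a constant $K$ such that, for all $0\le i<n$ and $x\in\R^d$,
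\begin{equation}\label{eq:main}
\bigl|\hu_i(x)-u(t_i,x)+n^{-1}\Psi(t_i,x)\bigr|\le Kn^{-2}.
\end{equation}
Under Assumption \ref{H1}, the same holds with right-hand side $Kn^{-\gamma/2}$ if $2<\gamma<4$, and $Kn^{-2}\log(1+n)$ if $\gamma=4$.
\end{Theorem}

\begin{Remark}
In the Lipschitz case, \cite[Theorem 1.4]{CG} is stated for $\gamma>m-1$, but its coefficient is defined only for $\gamma>m+1$, see \cite[Definition 3.10]{CG}. Theorem \ref{thm:main} covers $\gamma>m+1$ for every $m$, and $\gamma>m-1$ for $m\ge5$. As in \cite{CG}, symmetry allows us to take $m$ odd, so only $m=3$ with $2<\gamma\le4$ is left. For $2<\gamma<4$ the bound \eqref{eq:main} is false and our rate $n^{-\gamma/2}$ is sharp, see Appendix \ref{app}. At the single value $\gamma=4$ we have not decided whether the logarithm is needed.
\end{Remark}

Section \ref{sec:fwd} expands one cubature step. Section \ref{sec:bwd} proves the theorem from the derivative bounds of Proposition \ref{prop:reg}, and Section \ref{sec:reg} proves these bounds.

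\section{Analysis of the forward step}\label{sec:fwd}

\subsection{Notation}

For a word $\beta=(\beta_1,\dots,\beta_l)$ in the letters $0,\dots,r$, set $V^\beta=V_{\beta_1}\cdots V_{\beta_l}$ and let $\|\beta\|$ be its weight. With $\omega^0(s)=s$, put
\[
I^\beta=\int_{0<s_1<\dots<s_l<1}\ud\omega^{\beta_1}(s_1)\cdots\ud\omega^{\beta_l}(s_l).
\]
The cubature formula enters the expansion through the operators
\[
A=\sum_{\|\beta\|=4}\EQ[I^\beta]\,V^\beta,\qquad B=\sum_{\|\beta\|=3}\EQ[\omega(1)I^\beta]\,V^\beta,
\]
the second being $\R^r$-valued. We write $\psi\in\cC^l$ if the derivatives $\partial_t^j\nabla_x^k\psi$ with $1\le2j+k\le l$ are continuous on $[0,T)\times\R^d$ and bounded on $[0,T']\times\R^d$ for each $T'<T$. The constants $K$, and those implied by $O(\cdot)$, do not depend on $n,i,t,x$. \emph{Under Assumption \ref{H1} they depend on $g$ only through its Lipschitz constant.}

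\subsection{The time grid}

From now on, $\gamma=1$ under Assumption \ref{H0} and $\gamma>2$ under Assumption \ref{H1}. To treat both cases together, let $\kappa(t)=\gamma T^{1/\gamma}(T-t)^{1-1/\gamma}$ and
\[
(\rho(t),\eps_i)=
\begin{cases}
(1,\ 1/n)&\text{under Assumption \ref{H0}},\\
(\sqrt{T-t},\ 1/(n-i))&\text{under Assumption \ref{H1}}.
\end{cases}
\]
With $\rho_i=\rho(t_i)$, we have
\begin{equation}\label{eq:grid}
h_i=O(\eps_i\rho_i^2),\qquad h_i-\kappa(t_i)/n=O(\eps_i^2\rho_i^2),\qquad n^{-1}\rho_i^{-2/\gamma}=O(\eps_i).
\end{equation}
This is clear under Assumption \ref{H0}. Under Assumption \ref{H1} it follows from the identities $\rho_i^2=T(n\eps_i)^{-\gamma}$, $h_i=\rho_i^2\bigl(1-(1-\eps_i)^\gamma\bigr)$ and $\kappa(t_i)/n=\gamma\eps_i\rho_i^2$.

We call every step \emph{regular} except the step $i=n-1$ under Assumption \ref{H1}. On a regular step, $2^{-\gamma/2}\rho_i\le\rho(t)\le\rho_i$ for $t\in[t_i,t_{i+1}]$.

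\subsection{One-step expansion}

Below, $Q_i$ and $\cZ_i$ act on $\psi(t_{i+1},\cdot)$, and all other terms are evaluated at $(t_i,x)$.

\begin{Lemma}\label{lem:taylor}
Let $i$ be a regular step and $\psi\in\cC^p$. Suppose that $|V^\beta\psi|\le c\rho_i^{1-\|\beta\|}$ on this step for $1\le\|\beta\|\le p$. If $p=5$, then
\[
Q_i\psi=\psi+h_iL\psi+O(c\rho_i\eps_i^2),\qquad \cZ_i\psi=V\psi+O(c\eps_i).
\]
If $p=7$, then
\[
Q_i\psi=\psi+h_iL\psi+h_i^2A\psi+O(c\rho_i\eps_i^3),\qquad \cZ_i\psi=V\psi+h_iB\psi+O(c\eps_i^2).
\]
\end{Lemma}

\begin{proof}
For $l\le p-2$, iterating the chain rule along a cubature path gives
\[
\psi(t_{i+1},\hX_i^x)=\sum_{\|\beta\|\le l}h_i^{\|\beta\|/2}I^\beta V^\beta\psi+O\bigl(c\,h_i^{1/2}\eps_i^{l/2}\bigr).
\]
Indeed, the remainder consists of iterated integrals of $V^\beta\psi$ with $\|\beta\|\in\{l+1,l+2\}$, each of size $O\bigl(c\,h_i^{1/2}(h_i/\rho_i^2)^{(\|\beta\|-1)/2}\bigr)$.

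Changing $\omega$ to $-\omega$ multiplies $I^\beta$ by $(-1)^{\|\beta\|}$. So odd weights do not contribute to $Q_i\psi$, and even weights do not contribute to $\cZ_i\psi$. Moreover $I^{(0)}=1$, $\EQ[I^{(j,k)}]=\frac12\delta_{jk}$ and $\EQ[\omega^j(1)\omega^k(1)]=\delta_{jk}$ for $j,k\ge1$. Now take $l=3,5$ for $Q_i$ and $l=2,4$ for $\cZ_i$.
\end{proof}

\section{Analysis of the backward scheme}\label{sec:bwd}

\subsection{The leading coefficient}

Write $f_y=\partial_yf$ and $f_z=\nabla_zf$.

\begin{Definition}\label{def:psi}
Set $\varphi=-Au-f_z[u]\cdot Bu$ and
\begin{equation}\label{eq:psi}
\Psi(t,x)=\E\int_t^T\Lambda^{t,x}_s\,\kappa(s)\,\varphi(s,X^{t,x}_s)\,\ud s,
\end{equation}
where, with the integrands evaluated at $(v,X^{t,x}_v)$,
\[
\Lambda_s^{t,x}=\exp\Bigl(\int_t^sf_z[u]\cdot\ud W_v+\int_t^s\bigl(f_y[u]-\tfrac12|f_z[u]|^2\bigr)\ud v\Bigr).
\]
\end{Definition}

When $g$ is only Lipschitz, $V^\beta u$ means an iterated derivative along integral curves. The proof of Theorem \ref{thm:main} shows that the definition then makes sense.

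\begin{Remark}\label{rem:same}
Taking $w=0$ in the proof of Lemma \ref{lem:cons} shows that $\varphi$ is the coefficient of $h_i^2$ in the truncation error of $u$. This is how $\varphi$ is introduced in \cite[Section 3.1]{CG}, and \eqref{eq:psi} is the coefficient $\Psi^{nl}_T$ defined there. We have recomputed $\varphi$ because the formulas displayed for its three parts in \cite[Lemma 3.2]{CG} omit some constant factors. No ambiguity arises: $t_i$ remains a grid point when $n$ is replaced by a multiple, so the expansion determines $\Psi(t_i,\cdot)$.
\end{Remark}

Call $g$ \emph{smooth} if its derivatives of orders $1$ to $9$ are bounded and continuous. This is automatic under Assumption \ref{H0}.

\begin{Proposition}[Regularity]\label{prop:reg}
Suppose that $g$ is smooth. Then $u\in\cC^9$ solves \eqref{eq:pde}, $\Psi\in\cC^5$ solves
\begin{equation}\label{eq:lin}
L\Psi+f_y[u]\Psi+f_z[u]\cdot V\Psi+\kappa\varphi=0,\qquad\Psi(T,\cdot)=0,
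\end{equation}
and
\[
|V^\beta u|\le K\rho^{1-\|\beta\|}\quad(1\le\|\beta\|\le9),\qquad
|V^\beta\Psi|\le K\rho^{1-2/\gamma-\|\beta\|}\quad(\|\beta\|\le5).
\]
\end{Proposition}

The proof is in Section \ref{sec:reg}.

\subsection{One-step analysis}

The \emph{residuals} of functions $\psi_0,\dots,\psi_n$ on $\R^d$ are
\[
R_i=Q_i\psi_{i+1}+h_if(t_i,\cdot,\psi_i,\cZ_i\psi_{i+1})-\psi_i,\qquad 0\le i<n .
\]

\begin{Lemma}[Consistency]\label{lem:cons}
If $g$ is smooth and $\psi_i=u(t_i,\cdot)-n^{-1}\Psi(t_i,\cdot)$, then $|R_i|_\infty\le K\rho_i\eps_i^3$.
\end{Lemma}

\begin{proof}
Put $w=\Psi/n$ and drop the index $i$ from $h,\rho,\eps$. Consider first a regular step. By Proposition \ref{prop:reg} and \eqref{eq:grid}, Lemma \ref{lem:taylor} applies to $u$ with $p=7$, $c=K$, and to $w$ with $p=5$, $c=K\eps$. Hence
\begin{align*}
Q_i\psi_{i+1}-\psi_i&=hLu+h^2Au-hLw+O(\rho\eps^3),\\
\cZ_i\psi_{i+1}&=Vu+hBu-Vw+O(\eps^2).
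\end{align*}
The quantities $w$, $Vw$ and $hBu$ are $O(\eps)$, so
\[
f(t_i,x,\psi_i,\cZ_i\psi_{i+1})=f[u]-f_y[u]w+f_z[u]\cdot(hBu-Vw)+O(\eps^2).
\]
Since $h\eps^2=O(\rho\eps^3)$, equations \eqref{eq:pde} and \eqref{eq:lin} give
\begin{align*}
R_i&=h\bigl(Lu+f[u]\bigr)-h^2\varphi-h\bigl(Lw+f_y[u]w+f_z[u]\cdot Vw\bigr)+O(\rho\eps^3)\\
&=-h\varphi\,\bigl(h-\kappa(t_i)/n\bigr)+O(\rho\eps^3).
\end{align*}
As $\varphi=O(\rho^{-3})$, the first term is $O(\rho\eps^3)$ by \eqref{eq:grid}.

On the last step under Assumption \ref{H1}, we have $\eps=1$, $\rho=h^{1/2}$ and $\psi_n=g$. Because $g$ is Lipschitz and $b,\sigma,f$ are bounded, $Q_ig-g$, $u(t_i,\cdot)-g$ and $hf$ are $O(\rho)$. So is $w(t_i,\cdot)$, by Proposition \ref{prop:reg} and \eqref{eq:grid}.
\end{proof}

\subsection{Error expansion}

\begin{Lemma}[Stability]\label{lem:stab}
Suppose that $h_i|f_y|_\infty\le1/2$ for all $i$. Then, for any $\psi_0,\dots,\psi_n$,
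\[
\max_i|\hu_i-\psi_i|_\infty\le K\Bigl(|g-\psi_n|_\infty+\sum_{i<n}|R_i|_\infty\Bigr).
\]
\end{Lemma}

\begin{proof}
Let $e_i=\hu_i-\psi_i$ and fix $x$. By the mean value theorem there are $a\in\R$ and $c\in\R^r$, with $|a|\le|f_y|_\infty$ and $|c|\le|f_z|_\infty$, such that
\[
(1-h_ia)\,e_i(x)=\EQ\bigl[(1+h_i^{1/2}c\cdot\omega(1))\,e_{i+1}(\hX_i^x)\bigr]+R_i(x).
\]
The factor $1+h_i^{1/2}c\cdot\omega(1)$ has second moment $1+h_i|c|^2$. The Cauchy--Schwarz inequality gives $|e_i|_\infty\le e^{Kh_i}(|e_{i+1}|_\infty+|R_i|_\infty)$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$ so large that Lemma \ref{lem:stab} applies. For smooth $g$, Lemmas \ref{lem:cons} and \ref{lem:stab} bound the left-hand side of \eqref{eq:main} by $KS_n$, where
\[
S_n=\sum_{i<n}\rho_i\eps_i^3=
\begin{cases}
n^{-2}&\text{under Assumption \ref{H0}},\\
T^{1/2}n^{-\gamma/2}\sum_{k=1}^nk^{\gamma/2-3}&\text{under Assumption \ref{H1}}.
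\end{cases}
\]
These are the stated rates.

If $g$ is only Lipschitz, let $g^\delta$ be its mollifications, and $u^\delta,\varphi^\delta,\Lambda^\delta,\Psi^\delta$ the associated objects. The Lipschitz constants do not increase, so the same two lemmas give
\[
\bigl|\hu_i-u^\delta(t_i,\cdot)+n^{-1}\Psi^\delta(t_i,\cdot)\bigr|_\infty\le K\bigl(|g-g^\delta|_\infty+S_n\bigr).
\]
We let $\delta\to0$. By the stability of BSDEs in the terminal condition, $u^\delta\to u$ uniformly. Taylor's formula along an integral curve of $V_a$, run for a short time $s$, gives
\begin{equation}\label{eq:landau}
|V_a\chi|\le\frac2s\sup|\chi|+\frac s2\sup|V_a^2\chi|,
\end{equation}
the suprema being taken along the curve. Apply this to $\chi=V^\beta(u^\delta-u^{\delta'})$ and bound the last term by Proposition \ref{prop:reg}. By induction on the length of $\beta$, the functions $V^\beta u^\delta$ with $\|\beta\|\le4$ converge uniformly on $[0,T']\times\R^d$ for each $T'<T$. Their limits are therefore the derivatives $V^\beta u$. Thus $\varphi^\delta\to\varphi$ and $\Lambda^\delta_s\to\Lambda_s$ in $L^1$. Since $|\kappa\varphi^\delta|\le K(T-s)^{-1/2-1/\gamma}$ and $\gamma>2$, dominated convergence yields $\Psi^\delta\to\Psi$.

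For the finitely many remaining $n$, the functions $\hu_i-g$, $u-g$ and $\Psi$ are bounded, and it suffices to enlarge $K$.
\end{proof}

\section{Derivative bounds}\label{sec:reg}

This section proves Proposition \ref{prop:reg}. Throughout, $g$ is smooth, and $P_{t,s}\chi(x)=\E[\chi(X_s^{t,x})]$.

\subsection{Two classical results}\label{sec:inputs}

\medskip\noindent\textbf{(R1) Smooth data} \cite{PP}. \emph{If $b,\sigma,f\in C_b^9$ and $g$ is smooth, then $u$ is a classical solution of \eqref{eq:pde}, and its $x$-derivatives of orders $1$ to $9$ are continuous and bounded on $[0,T]\times\R^d$.}

\smallskip
Pardoux and Peng treat two derivatives, and the others follow by repeating their first differentiation step. Indeed, suppose that the derivatives up to order $k$ are bounded, where $2\le k\le8$. Then $U=\nabla_x^ku$ is the decoupling field of the differentiated equation, which has the form $LU+a(t,x)VU+F(t,x,U)=0$. The functions $a$ and $F$ involve only derivatives of $u$ of order less than $k$, so they have bounded first derivatives in $(x,U)$ on the range of $U$. One more differentiation gives a linear BSDE with bounded coefficients and a source bounded in $L^2$, which bounds $\nabla_x^{k+1}u$.

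\medskip\noindent\textbf{(R2) Kusuoka--Stroock estimates} \cite{KS,Ku}; see \cite{CMN} and \cite[Section 2]{CD} for finitely differentiable vector fields. \emph{Under Assumption \ref{H1}, let $\Gamma$ be a product of brackets of total weight $p$, with $1\le p\le9$. For $0\le t<s\le T$,}
\[
|\Gamma P_{t,s}\chi|_\infty\le K(s-t)^{-p/2}|\chi|_\infty,\qquad
|\Gamma P_{t,s}\chi|_\infty\le K(s-t)^{(1-p)/2}|\chi|_{\mathrm{Lip}} .
\]

These estimates are usually stated for brackets of weight at most $\alpha$. The UFG condition writes heavier brackets in terms of those, which only improves the exponent. By approximation, the estimates hold in the sense of distributions for bounded continuous $\chi$ and for Lipschitz $\chi$ respectively.

\subsection{The smooth case}\label{sec:smooth}

Result (R1) applies under either assumption, and \eqref{eq:pde} expresses time derivatives through space derivatives. So $u\in\cC^9$, $f[u],f_y[u],f_z[u]\in\cC^8$ and $\varphi\in\cC^5$, with derivatives bounded up to time $T$. Differentiating under the expectation in \eqref{eq:psi}, we see that $\Psi$ has five bounded continuous $x$-derivatives. It solves \eqref{eq:lin} by the Feynman--Kac formula.

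By \eqref{eq:lin}, $\Psi\in\cC^5$ and $L\Psi\in\cC^4$. Moreover, $V^\beta\Psi$ is bounded for $\|\beta\|\le5$, unless $\beta$ contains the letter $0$ twice, in which case it is bounded by a multiple of $1+|\kappa'|$.

Under Assumption \ref{H0}, $\kappa$ is constant and Proposition \ref{prop:reg} is proved. From now on Assumption \ref{H1} holds. The bounds just obtained depend on higher derivatives of $g$, and we use them only to know that certain norms are finite.

\subsection{An interpolation lemma}

For $\theta\in\R$, define
\[
|\psi|_\theta=\sup_{t<T,\,x}\rho(t)^{-\theta}|\psi(t,x)|,\qquad
[\psi]_{\theta,l}=\max_{\|\beta\|\le l}|V^\beta\psi|_{\theta-\|\beta\|}.
\]
We have $|\psi|_{\theta-1}\le T^{1/2}|\psi|_\theta$, and $[\psi\chi]_{\theta+\theta',l}\le K[\psi]_{\theta,l}[\chi]_{\theta',l}$ by the Leibniz rule.

We shall use the following algebraic fact:
\begin{equation}\label{eq:order}
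V^\beta\text{ is a linear combination of operators }\Gamma L^j,
\end{equation}
where $\Gamma$ is a possibly empty product of brackets of total weight $\|\beta\|-2j$. To see this, substitute $V_0=L-\frac12\sum_jV_j^2$ and move each $L$ to the right. The commutator of $L$ with a product of brackets is a combination of such products, because $[V_0,\cdot\,]$ maps brackets to brackets and $V_j^2$ is itself a product of brackets.

\begin{Lemma}\label{lem:int}
Let $1\le k\le5$, $\theta\in\R$ and $\psi\in\cC^{2k-1}$, with $\psi,L\psi,\dots,L^{k-1}\psi\in\cC^2$. Suppose that $[\psi]_{\theta,2k-1}<\infty$ and
\[
|\psi|_\theta\le C,\qquad |L^l\psi|_{\theta-2l}\le C\bigl(1+[\psi]_{\theta,2l-1}\bigr)\quad(1\le l\le k).
\]
Then $[\psi]_{\theta,2k-1}$ is bounded by a constant that depends on $\psi$ only through $C$.
\end{Lemma}

\begin{proof}
Let $\|\beta\|\le2k-1$ and $0<\tau<T-t$. Take a term $\Gamma L^j$ of \eqref{eq:order}, and put $\chi=L^j\psi$ and $q=k-j\ge1$. By It\^o's formula, the $l$-th derivative of $s\mapsto P_{t,t+s}[\chi(t+s,\cdot)]$ is $P_{t,t+s}[L^l\chi(t+s,\cdot)]$ for $l\le q$. Taylor's formula at $s=\tau$ therefore reads
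\[
\chi(t,\cdot)=\sum_{l<q}\frac{(-\tau)^l}{l!}P_{t,t+\tau}\bigl[L^l\chi(t+\tau,\cdot)\bigr]
+(-1)^q\int_0^\tau\frac{s^{q-1}}{(q-1)!}P_{t,t+s}\bigl[L^q\chi(t+s,\cdot)\bigr]\ud s .
\]
The operator $\Gamma$ acts only on $x$ and has weight at most $2q-1$. Apply it to this identity and use the first estimate of (R2). The power of $s$ in the integral is then at least $-1/2$, so the integral converges, and
\[
|V^\beta\psi(t,\cdot)|_\infty\le K\sum_{l=0}^k\tau^{\,l-\|\beta\|/2}\sup_{[t,t+\tau]\times\R^d}|L^l\psi| .
\]
Choose $\tau=\eta(T-t)$ with $0<\eta\le1/2$. Since $\rho$ varies by at most a factor $\sqrt2$ on $[t,t+\tau]$,
\[
[\psi]_{\theta,2k-1}\le K\eta^{1/2}|L^k\psi|_{\theta-2k}+K_\eta\sum_{l<k}|L^l\psi|_{\theta-2l}.
\]
The last sum is bounded, by the hypothesis and induction on $k$. Taking $\eta$ with $KC\eta^{1/2}\le1/2$, we absorb the first term into the left-hand side.
\end{proof}

\subsection{The Lipschitz case}

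\emph{Bounds for $u$.} For $l\le9$, let
\[
N_l=\max_{1\le\|\beta\|\le l}|V^\beta u|_{1-\|\beta\|},
\]
which is finite by Section \ref{sec:smooth}. Let $F$ be $f$, $f_y$ or a component of $f_z$, and $\|\beta\|\le8$. By the chain rule, $V^\beta(F[u])$ is a sum of terms, each a bounded function times a possibly empty product $\prod_pV^{\beta_p}u$ with $\beta_p\ne\emptyset$ and $\sum_p(\|\beta_p\|-1)\le\|\beta\|$. Hence, for $l\le8$,
\begin{equation}\label{eq:chain}
\bigl[F[u]\bigr]_{0,l}\le K\sum\prod_pN_{l_p+1},
\end{equation}
where the sum is finite and $\sum_pl_p\le l$ in each product.

Let $H(t,\cdot)=P_{t,T}g$ and $\psi=u-H$. Since $LH=0$, \eqref{eq:order} and the second estimate of (R2) give $|V^\beta H|_{1-\|\beta\|}\le K$ for $1\le\|\beta\|\le9$. Also $L\psi=-f[u]$ and $\psi(T,\cdot)=0$, so $|\psi|\le|f|_\infty\rho^2$ and $|\psi|_1\le K$. Thus $[\psi]_{1,l}$ and $N_l$ differ by at most $K$.

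We show by induction on $k=1,\dots,5$ that
\begin{equation}\label{eq:claim}
|L^k\psi|_{1-2k}\le K(1+N_{2k-1}).
\end{equation}
At each stage, Lemma \ref{lem:int} with $\theta=1$ then gives $N_{2k-1}\le K$. As $L^k\psi=-L^{k-1}f[u]$, it suffices to bound the products in \eqref{eq:chain} for $l=2k-2$.
\begin{itemize}
\item For $k=1$ we only need $f$ to be bounded.
\item For $k=2$, since $N_1\le K$, each product is at most $K(1+N_3+N_2^2)$. Inequality \eqref{eq:landau} at a fixed time, optimized in $s$, gives $|V_aV_ju|_{-1}^2\le4N_1N_3$ for $a,j\ge1$. Together with $V_0u=-f[u]-\frac12\sum_jV_j^2u$, this yields $N_2^2\le K(1+N_3)$.
\item For $k\ge3$, at most one factor has $l_p\ge2k-3$, because $2(2k-3)>2k-2$. That factor is at most $N_{2k-1}$, and the others are at most $N_{2k-3}\le K$.
\end{itemize}
This proves \eqref{eq:claim}, and so $N_9\le K$.

\medskip\noindent\emph{Bounds for $\Psi$.} Let $\theta=1-2/\gamma\in(0,1)$. From $N_8\le K$, \eqref{eq:chain} and $[\kappa]_{\theta+1,4}\le K$, we get
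\[
\bigl[f_y[u]\bigr]_{0,4}+\bigl[f_z[u]\bigr]_{0,4}+[\varphi]_{-3,4}+[\kappa\varphi]_{\theta-2,4}\le K .
\]
Since $\E\Lambda^{t,x}_s\le K$ and $\theta>0$, formula \eqref{eq:psi} gives $|\Psi|_\theta\le K$. The norm $[\Psi]_{\theta,5}$ is then finite by Section \ref{sec:smooth}, because $\theta<1$ and $\kappa'=O(\rho^{-2/\gamma})$ occurs only for $\|\beta\|\ge4$. Finally, by \eqref{eq:lin} and the Leibniz rule,
\[
|L^l\Psi|_{\theta-2l}\le K[L\Psi]_{\theta-2,2l-2}\le K\bigl(1+[\Psi]_{\theta,2l-1}\bigr),\qquad l=1,2,3 .
\]
Lemma \ref{lem:int} with $k=3$ gives $[\Psi]_{\theta,5}\le K$. This completes the proof of Proposition \ref{prop:reg}.\qed

\appendix
\section{On the range of the decreasing step parameter}\label{app}

Take $d=r=1$, $b=0$, $\sigma=1$, $f=0$ and $g(x)=|x|$, so that Assumption \ref{H1} holds. Let $\Q$ be the formula of order $3$ that gives mass $1/2$ to each of the paths $\omega(s)=\pm s$. Then
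\[
A=\tfrac12\partial_t^2+\tfrac12\partial_t\partial_x^2+\tfrac1{24}\partial_x^4,
\]
and $\partial_tu=-\frac12\partial_x^2u$ gives $\varphi=\frac1{12}\partial_x^4u$. This function solves the same heat equation as $u$, so $\Psi(t,x)=\varphi(t,x)\int_t^T\kappa(s)\,\ud s$.

At $t=t_{n-1}$, with $h=T-t=Tn^{-\gamma}$, we have $\hu_{n-1}(0)=h^{1/2}$ and
\[
u(t,0)=\sqrt{2/\pi}\,h^{1/2},\qquad\partial_x^4u(t,0)=-\sqrt{2/\pi}\,h^{-3/2},\qquad\int_t^T\kappa(s)\,\ud s=\frac{n\gamma^2h^2}{2\gamma-1}.
\]
Therefore
\[
\hu_{n-1}(0)-u(t,0)+n^{-1}\Psi(t,0)=T^{1/2}n^{-\gamma/2}\Bigl(1-\sqrt{\tfrac2\pi}\Bigl(1+\frac{\gamma^2}{12(2\gamma-1)}\Bigr)\Bigr).
\]
For $2<\gamma<4$, the last factor exceeds $1-\frac{25}{21}\sqrt{2/\pi}>\frac1{25}$. So \eqref{eq:main} fails in this range, and the rate $n^{-\gamma/2}$ is attained. By Remark \ref{rem:same}, no other choice of the coefficient restores \eqref{eq:main}.

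\end{document}
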